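# The coherence problem for polynomial functors is undecidable, and the Weihrauch degrees are not axiomatizable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spivak and Srinivasan showed that polynomial functors form a biclosed linearly distributive category. We study which canonical maps this category has. For the two monoidal products alone, we classify all natural transformations. Once either the closure or the coclosure is added, the existence of a canonical map is undecidable. In particular, no algorithm decides whether there is a natural transformation between two functors built from ⊗, its unit and its internal hom. The same construction shows that the equational theory of the Weihrauch degrees is Π¹₁-hard. This answers negatively Pauly's question of whether their quantifier-free theory is finitely axiomatizable.

## 1. Introduction

A polynomial p = Σ_{i∈p(1)} y^{p[i]} has *positions* i∈p(1) and *directions* p[i]. A morphism f: p→q is a function f on positions together with functions f^♯: q[fi]→p[i]. We use the unit y and the following operations on the category Poly [8, 14]:

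- the tensor product p⊗q = Σ_{i,j} y^{p[i]×q[j]};
- the composite p◁q = p∘q, whose positions are pairs (i, p[i]→q(1));
- the closure [p,q] = Σ_{φ:p→q} y^{Σ_i q[φi]};
- the coclosure p/q = Σ_i y^{q(p[i])};
- the star p* = Σ_{n≥0} p^{⊗n}.

Let F and F′ be expressions built from variables by these operations. A *uniform map* F→F′ is a family of morphisms, one for each assignment of polynomials to the variables, that is natural with respect to isomorphisms.

The pair (F,F′) is *functorial* if each variable has the same variance at all its occurrences in F and F′. In that case F and F′ are functors (Poly^op)^m×Poly^n→Poly, and we can ask for an ordinary natural transformation.

### Previous results

Spivak and Srinivasan [14] ask what kind of linearly distributive category Poly is. They show that it is isomix and biclosed, and they determine its duals and cores. Shapiro and Spivak [13] describe by posets the maps generated by the duoidal structure (⊗,◁). The existence of a map in a free symmetric monoidal closed category is decidable, by the cut elimination of Kelly and Mac Lane [2]. These results do not determine all the natural maps of Poly, which include, for example, maps p→p⊗p.

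Weihrauch problems are the computable analogue of polynomials [11]. On Weihrauch degrees the operations above are written 1, p×q, q⋆p (for p◁q), q→p (for p/q) and p* [1]. Pauly [9, Open Question 2] asks whether the quantifier-free theory of the degrees with their standard operations is finitely axiomatizable, and what happens for fragments of the signature.

The strongest results I know on the equational theory are positive. It is decidable for ⊔, ⊓, ×, * (Neumann, Pauly and Pradic [7]). It is also decidable for ⊔, ⊓, ⋆ and iterated ⋆, with a complete axiomatization over partial degrees (Pradic [10]). The full first-order theory is as hard as third-order arithmetic [4], but that result uses quantifiers.

### New results

Hardness always refers to many-one reductions.

**Theorem A.** Consider the problem of deciding whether a functorial pair (F,F′) admits a natural transformation F→F′.

1. For expressions in y, ⊗, [−,−], the problem is Σ⁰₁-hard, and hence undecidable.
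2. For the same expressions over finite polynomials, it is Π⁰₁-complete. So no recursively enumerable proof system derives exactly the pairs that admit a transformation there.
3. For expressions in y, ⊗, [−,−], * over Poly, it is Π¹₁-hard.

Moreover, the existence of a uniform map between expressions in y, ⊗, ◁, / is undecidable.

**Theorem B.** The equational theory of the nonzero Weihrauch degrees is undecidable in the signature (1, ×, ⋆, →), and Π¹₁-hard in the signature (1, ×, ⋆, →, *). Consequently the quantifier-free theory in Pauly's question has no finite axiomatization, and not even a hyperarithmetical one.

**Theorem C.** Natural transformations between expressions in y, ⊗, ◁ are in bijection with the finite *schedules* defined in §6. Their existence is decidable in NP, and is equivalent to the existence of a uniform map.

The usual encoding of counter machines in linear logic [5] stores a number as a multiplicity of hypotheses. That fails here, because positions can be copied. We instead store a number as a position, and recognize it by what its directions yield when combined with the directions of other positions.

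The use of group actions to refute uniform maps goes back to Läuchli [3]. Independent Turing degrees play a similar role in [7, 10].

## 2. Rule systems

Fix finitely many *sorts*, including a goal sort G, and finitely many *constants*.

A *theory* consists of countably many *elements*, each with a sort, and a set of clauses Γ⊢x. Here x is an *atom*, meaning an element or a constant, and Γ is a finite set of atoms. The *closure* of Γ is its least superset closed under the clauses. We write Γ⊢Δ when this closure contains Δ.

A *rule* r has a list **X** of input sorts, a nonempty list **Y** of output sorts, and four finite sets of constants H, C, K, D. In a theory:

- a tuple **a** of sorts **X** *passes* r if **a**, H ⊢ C;
- a tuple **b** of sorts **Y** *answers* **a** if **b**, K ⊢ **a**, D.

We also allow *starred* rules, whose output is U* for a sort U. For these, **b** is a tuple of elements of sort U of any finite length.

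A *system* is a finite set of rules. A *countermodel* for it is a theory with no element of sort G in which every passing tuple has an answer.

A system defines a game that starts from the empty theory. In each move the player chooses a rule and a passing tuple **a**. Fresh elements **b** are then adjoined, with the clauses **b**, K ⊢ **a**, D. For a starred rule, an opponent chooses the length of **b**. The player wins when an element of sort G appears.

The system is *solvable* if the player has a computable winning strategy. The plays of such a strategy form a well-founded tree.

**Proposition 1.**

(a) From a deterministic Minsky machine one can compute a star-free system with the following properties. If the machine accepts, the system is solvable. Otherwise it has a countermodel, which can be taken finite if the machine halts.

(b) From a primitive recursive tree 𝒯⊆ℕ^{<ω} one can compute a system that is solvable if 𝒯 is well-founded and has a countermodel otherwise.

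## 3. Proof of Proposition 1

### 3.1 Normal machines

Define the *class* cl(n) to be 0 if n=0, 1 if n is odd, and 2 if n is even and positive. The successor of a number of parity π∈{0,1} has class π+1.

A *normal machine* is a nondeterministic machine with d counters whose states are divided into even and odd ones. It starts in an even state q₀ with all counters zero, and it has an accepting state q_acc. Each transition t: q→q′ changes the parity of the state, adds δ_i=±1 to every counter i, and prescribes the class κ_i of the new value. It is enabled when the new values are nonnegative and have the prescribed classes. So in a reachable configuration, every counter has the parity of the state.

Every Minsky machine [6] can be made normal. Store k as 2k, and replace each instruction by two transitions through a private odd state. Use the moves (+,+) to increment a counter, (−,−) to decrement it, and (+,−) to leave it alone. A zero test is (+,−) with final class 0. Everywhere else, allow all classes. This preserves acceptance, and it preserves finiteness of the set of reachable configurations.

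For a transition t from a state of parity π, let ε_i be the parity of the smaller of the old and new values of counter i. Thus ε_i=π if δ_i=+1, and ε_i=1−π if δ_i=−1.

### 3.2 Part (a)

The system has the following rules. Blank entries are empty. R1 and R2 are included for all i and π. R4 and R5 are included for each transition t: q→q′, with π the parity of q.

| | inputs | H | C | outputs | K | D |
|---|---|---|---|---|---|---|
| R1 | | | | Vⁱ₀, Λⁱ₀ | | Eⁱ₀ |
| R2 | Λⁱ_π | | | Vⁱ_{π+1}, Λⁱ_{1−π} | | Eⁱ_{1−π} |
| R3 | (Vⁱ₀)_i | | | S_{q₀} | | |
| R4 | S_q, (Λⁱ_{1−ε_i})_i | | | W_t | K_π | |
| R5 | W_t, (Vⁱ_{κ_i})_i | K_π | (Eⁱ_{ε_i})_i | S_{q′} | | |
| R6 | S_{q_acc} | | | G | | |

The alternating constants K₀ and K₁ let R5 inspect the current configuration while earlier configurations stay hidden.

**An accepting run gives a winning strategy.** Using R1 and R2, create as many *tokens* vⁱ_n of sort Vⁱ_{cl(n)} and *links* λⁱ_n of sort Λⁱ_{n mod 2} as needed. Writing n⁺=n+1, their clauses are

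(1)  vⁱ_n, λⁱ_n ⊢ Eⁱ_{n mod 2}  and  vⁱ_{n⁺}, λⁱ_{n⁺} ⊢ λⁱ_n.

Hence

(2)  vⁱ_n, vⁱ_{n+1}, λⁱ_{n+1} ⊢ Eⁱ_{n mod 2}.

Say that s *represents* the configuration (q,**n**) if s has sort S_q and s ⊢ vⁱ_{n_i} for every i. Rule R3 produces a representative of the initial configuration.

Suppose s represents (q,**n**), and t leads from there to (q′,**m**). Apply R4 to s and the links λⁱ_{max(n_i,m_i)}, obtaining w. By (2), the tuple (w,(vⁱ_{m_i})_i) passes R5. Its answer represents (q′,**m**). Follow the accepting run in this way and finish with R6.

**A nonaccepting machine gives a countermodel.** In general, put N=ℕ and n⁺=n+1. If only finitely many configurations are reachable, choose n_* exceeding every reachable counter value by at least 2. In that case put N={0,…,n_*}, and redefine n_*⁺ to be n_*−1.

The elements are:

- vⁱ_n and λⁱ_n for n∈N, sorted as above;
- s_γ of sort S_q, for each reachable configuration γ=(q,**n**);
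- a *wrapper* w_{t,γ,**k**} of sort W_t, for each reachable γ, each transition t from its state, and each **k**∈N^d with k_i of parity 1−ε_i.

The parity of a wrapper is the parity π(γ) of the state of γ. The clauses are (1) together with:

- s_γ ⊢ vⁱ_{n_i} for each i;
- s_γ ⊢ w for every wrapper w of parity 1−π(γ);
- w_{t,γ,**k**}, K_{π(γ)} ⊢ s_γ, (λⁱ_{k_i})_i.

These clauses directly supply answers for R1–R4, and R6 has no inputs. It remains to check R5.

Suppose (w_{t,γ,**k**},(vⁱ_{m_i})_i) passes R5, where γ=(q,**n**) has parity π. Consider the closure of this tuple together with K_π. No clause concludes K_{1−π}, so the wrappers obtained from s_γ yield nothing further. Therefore the only tokens of counter i in the closure are vⁱ_{n_i} and vⁱ_{m_i}. Every link of counter i in the closure, other than λⁱ_{k_i}, is obtained by (1).

The closure contains Eⁱ_{ε_i}, so it contains vⁱ_j and λⁱ_j for some j of parity ε_i. Since k_i has the other parity, λⁱ_j was obtained by (1), which requires vⁱ_{j⁺}. Thus

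(3)  {n_i, m_i} = {j, j⁺}, with j of parity ε_i.

If δ_i=+1, then j=n_i and m_i=n_i+1. If δ_i=−1, then m_i⁺=n_i, so m_i=n_i−1. In the finite case both conclusions use the choice of n_*.

The input sorts ensure that cl(m_i)=κ_i. So γ′=(q′,**m**) is reachable, and s_{γ′} answers the tuple. This proves (a).

### 3.3 Part (b)

Now let d≥2, and mark some transitions into even states as *queries*. Relative to a function f: 2ℕ→ℕ_{>0}, a query is enabled only if the new values also satisfy n₂≥f(n₁).

From 𝒯 construct a machine that works in stages k=0,1,…. At stage k it guesses a number m_k. It then makes a query with n₁=2k and n₂=2m_k, keeping its other data in further counters. It accepts if 𝒯 has no node of length k+1 bounded pointwise by (m₀,…,m_k). Otherwise it moves to the next stage.

Take R1–R6 for this machine and add the following rules. In R10, π=κ mod 2. In R12, κ and κ′ range over {0,2}.

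| | inputs | H | C | outputs | K |
|---|---|---|---|---|---|
| R7 | | | | U | |
| R8 | Λ¹₀ | | | U* | |
| R9 | V²₀ | | | A₀ | |
| R10 | A_κ, Λ²_{1−π}, U | | | B_π | J_π |
| R11 | B_π, V²_{π+1} | J_π | E²_π | A_{π+1} | |
| R12 | V¹_κ, A_{κ′} | J₀, J₁ | E¹₀ | Z_{κκ′} | |

For each query transition, replace the two inputs V¹_{κ₁}, V²_{κ₂} of R5 by the single input Z_{κ₁κ₂}.

Informally, R8 lets the opponent break a link into pieces. The player has to collect all the pieces, and counter 2 counts them.

**If 𝒯 is well-founded, the system is solvable.** Simulate the machine as before. At stage k, apply R8 to λ¹_{2k}, and take the guess m_k to be the number of pieces returned.

Rule R9 gives α₀ ⊢ v²₀. Suppose α_m has sort A_{cl(m)} and α_m ⊢ v²_m, and let u have sort U. Apply R10 to (α_m, λ²_{m+1}, u), obtaining β. By (2), the pair (β, v²_{m+1}) passes R11. Its answer α_{m+1} satisfies

α_{m+1} ⊢ v²_{m+1}  and  α_{m+1}, J₀, J₁ ⊢ α_m, u.

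Repeat this 2m_k times, using every piece and padding with elements from R7. The resulting α satisfies α, J₀, J₁ ⊢ λ¹_{2k}, so (v¹_{2k}, α) passes R12. The answer entails both v¹_{2k} and v²_{2m_k}, so it can be used in R5 for the query.

This strategy is computable, and each stage is finite. In an infinite play, 𝒯 would have nodes of every length bounded by (m_k). König's lemma would then give an infinite branch. So the strategy wins.

**If 𝒯 has an infinite branch x, there is a countermodel.** Put f(2k)=2x(k)+1. Relative to f, every successful query has m_k>x(k), so the machine cannot accept.

Take the theory of §3.2 with N=ℕ and with reachability relative to f. Add the following elements:

- *pieces* u_{k,1},…,u_{k,f(k)} of sort U, for even k;
- α_{m,P} of sort A_{cl(m)}, for each set P of at most m pieces;
- β_{m,P,k,u} of sort B_{m mod 2}, for such m and P, each piece u, and each k of parity opposite to m;
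- z_{k,m,P} of sort Z_{cl(k)cl(m)}, for even k and m with m≥f(k), and |P|≤m.

Add the following clauses:

- u_{k,1},…,u_{k,f(k)} ⊢ λ¹_k;
- α_{m,P} ⊢ v²_m;
- α_{m+1,P∪{u}} ⊢ β_{m,P,k,u};
- β_{m,P,k,u}, J_{m mod 2} ⊢ α_{m,P}, λ²_k, u;
- z_{k,m,P} ⊢ v¹_k, α_{m,P};
- s_{(q,**n**)} ⊢ z_{n₁,n₂,P}, whenever both elements exist.

These supply answers for R7–R10. Three rules need checking.

*R11.* Let π=m mod 2, and take the closure of {β_{m,P,k,u}, v²_{m′}, J_π}. It lacks J_{1−π}, so its only tokens of counter 2 are v²_m and v²_{m′}. Every link of counter 2 in it, other than λ²_k, comes from (1). If the test passes, the argument for (3) gives m′=m+1. Then α_{m+1,P∪{u}} is an answer.

*R12.* In the closure of {v¹_k, α_{m,P}, J₀, J₁}, the only token of counter 1 is v¹_k, and all pieces belong to P. Deriving E¹₀ requires λ¹_k. Since v¹_{k+1} is absent, this requires all f(k) pieces of λ¹_k. Hence f(k)≤|P|≤m, and z_{k,m,P} is an answer.

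*R5.* The relevant closure contains neither J₀ nor J₁. So an element z_{k,m,P} contributes the tokens v¹_k and v²_m, but no other tokens and no links or pieces. The proof of (3) is unchanged. For a query, the existence of the input z_{m₁,m₂,P} guarantees m₂≥f(m₁). The new configuration γ′ is therefore reachable, and s_{γ′} is an answer. ∎

## 4. Tensor and closure

Fix a system. Use one variable for each sort, one for each constant, a variable T_r for each rule r, and one further variable Ω. A list or set of variables also denotes its tensor product, which is y if the list is empty. For a starred rule, **Y** denotes U*.

Put p^⊥=[p,y]. Its positions are the morphisms p→y, that is, the choices of one direction at each position of p. Its set of directions is always p(1). Define

L = ⨂_c c^⊥ ⊗ ⨂_r ( [ [H,C], T_r⊗Ω ] ⊗ [ [T_r^⊥,**X**]⊗D^⊥, **Y**⊗K^⊥ ] ).

Here c ranges over the constants, and each rule r contributes its own **X**, **Y**, H, C, K, D. Write L(p⁻,p⁺) for the value of L when the contravariant occurrences of variables are interpreted by the assignment p⁻, and the covariant ones by p⁺.

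Given an assignment, a *realization* of a play consists of the following data.

- Each element a of sort X has a position of X, also written a. We put ⟦a⟧=X[a], and ⟦c⟧=c(1) for a constant c. For tuples and sets, ⟦−⟧ denotes the product.
- Each clause Γ⊢x has a function ⟦Γ⟧→⟦x⟧.

Fix, computably, a deduction for each entailment of each finite play. Composing along these deductions realizes every entailment by a function.

**Lemma 2.** If the system is solvable, there are functions g: L(p,p)(1)→G(1), one for each assignment p, such that

(4)  g(L(1,f)ℓ) = f(g(L(f,1)ℓ))

for every morphism of assignments f: p→p′ and every position ℓ of L(p′,p).

*Proof.* A position of L(p,p) consists of morphisms

γ_c: c→y,  τ_r: [H,C]→T_r⊗Ω,  ρ_r: [T_r^⊥,**X**]⊗D^⊥→**Y**⊗K^⊥.

Tensoring the γ_c gives γ_H and γ_D. We omit the subscript r, and write τ(θ) for the T-component of the image of a position θ.

Follow the winning strategy while maintaining a realization. Suppose the next move applies r to **a**. The test is realized by a function t: ⟦**a**⟧×⟦H⟧→⟦C⟧. For d∈⟦**a**⟧, define θ(d): H→C to be t(d,−) on positions, with backward map at h constantly equal to the direction chosen by γ_H.

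The pair (**a**, d↦τ(θ(d))) defines a morphism T^⊥→**X** that is the same at every position. Together with γ_D, this is a position of the source of ρ. Its directions project onto ⟦**a**⟧×⟦D⟧.

Applying ρ gives positions **b** and a function ⟦**b**⟧×⟦K⟧→⟦**a**⟧×⟦D⟧. These realize the new elements and clauses. For a starred rule, take the length of **b** as the opponent's move. The play eventually produces an element of sort G, and g returns its position.

To prove (4), use primes for values at p′. The position ℓ consists of morphisms

γ_c: c′→y,  τ: [H,C′]→T⊗Ω,  ρ: [T′^⊥,**X**′]⊗D^⊥→**Y**⊗K′^⊥.

Compare run 0, on L(f,1)ℓ, with run 1, on L(1,f)ℓ. For an element, call directions d and d′ *related* if d=f^♯d′. For a constant, call values k and k′ *related* if k′=fk. We show by induction that:

- the two runs follow the same play;
- an element with position a in run 0 has position fa in run 1;
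- the two functions realizing each clause take related arguments to related values.

The last property passes to entailments. So at the next move,

f∘θ₀(f^♯d′) = θ₁(d′)∘f

as morphisms H→C′. On positions this is the induction hypothesis. On directions, both sides return the choice made by γ_H∘f.

Run 0 calls ρ at the position given by (f**a**, d′↦fτ(f∘θ₀(f^♯d′))) and γ_D∘f. Run 1 calls it at the position given by (f**a**, d′↦fτ(θ₁(d′)∘f)) and γ_D∘f. These positions are equal.

Let **b** be the output of ρ there, and let

(α,δ): **Y**[**b**]×K′(1) → **X**′[f**a**]×D(1)

be its projected backward map. The two runs record, respectively,

**b** with (e,k) ↦ (f^♯α(e,fk), δ(e,fk)),

f**b** with (e′,k′) ↦ (α(f^♯e′,k′), fδ(f^♯e′,k′)).

The two tuples have equal length, and the two functions preserve relatedness. This completes the induction. At the winning element we obtain (4). ∎

**Lemma 3.** If the system has a countermodel, there are an assignment p and a group acting on it by automorphisms such that L(p,p) has a fixed position and G has none. If the countermodel is finite, so are the polynomials.

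*Proof.* Let At be the set of atoms, and take the group {±1}^At. For an atom x, let |x| be the set of finite partial functions At→{±1} whose domain entails x. The group acts on |x| by pointwise multiplication. For tuples and sets, |−| denotes the product. We claim:

(5)  an equivariant map |x₁|×…×|x_k|→|x| exists if and only if x₁,…,x_k ⊢ x.

If the entailment holds, take the union of the partial functions, letting the earliest one decide any conflict. Conversely, apply an equivariant map to the partial functions {x_i↦+1}. The result is fixed by the sign change at every atom outside {x₁,…,x_k}. So its domain lies inside that set, which therefore entails x.

Let Ξ be the set of triples (r,**a**,t), where **a** is an input tuple that fails r and t is any function |**a**|→|C|^{|H|}. The group acts on t by conjugation. By (5), Ξ has no fixed point.

For sorts X, constants c and rules r, put

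X = Σ_{a of sort X} y^{|a|} + Ξ·y⁰,  c = |c|·y,  T_r = |C|^{|H|}·y,  Ω = y⁰.

The positions a are fixed by the group. Since G(1)=Ξ, the polynomial G has no fixed position.

Each c^⊥ has a single position. For τ_r take the identity on positions; its target has no directions. The source of ρ_r has positions (**a**, t: **X**[**a**]→T_r(1)), with directions **X**[**a**]×|D|. The target is **Y**⊗y^{|K|}. Define ρ_r by cases.

1. If some entry of **a** lies in Ξ, let ξ be the first such entry, and output (ξ,…,ξ).
2. If **a** consists of elements and fails r, output (ξ,…,ξ) with ξ=(r,**a**,t).
3. If **a** consists of elements and passes r, output a chosen answer **b**. For the backward map, use the equivariant map |**b**|×|K|→|**a**|×|D| given by (5).

In the first two cases, use a list of length one if r is starred. The output then has no directions, so there is no backward map to specify. All these morphisms are equivariant, so together they form a fixed position of L. ∎

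### Proof of Theorem A(1)–(3)

Replace each variable x by two variables x⁻ and x⁺, and add a variable Θ. Put

Δ = ⨂_x [x⁺,x⁻],

F = L(x⁻,x⁺) ⊗ [Δ,Θ],

F′ = [Δ, G⁺ ⊗ L(x⁻,x⁺) ⊗ Θ].

This pair is functorial: every x⁻ is contravariant, and every x⁺ and Θ is covariant.

Suppose the system is solvable. Start with id⊗ev: L⊗[Δ,Θ]⊗Δ→L⊗Θ. Extend it to a morphism into G⁺⊗L⊗Θ by sending a position (ℓ,w,h) to

g̃(ℓ,h) = g(L(h,1)ℓ)

in the new factor, and ignoring that factor's directions. Transposing gives a morphism F→F′.

The part coming from id⊗ev is natural. For the new factor, naturality says that

g̃(L(u,v)ℓ, h) = v(g̃(ℓ, u∘h∘v))

for all morphisms u, v, h of the appropriate types. This is (4), applied to f=v and the position L(u∘h,1)ℓ. So we have a natural transformation F→F′.

Suppose instead that the system has a countermodel. Interpret both x⁻ and x⁺ as in Lemma 3, and put Θ=y⁰. Then F has a fixed position. A uniform map would send it to a fixed position of F′, that is, to an equivariant morphism Δ→G⊗L⊗Θ. Evaluating at the tuple of identities would give a fixed position of G. So there is no uniform map, and in particular no natural transformation.

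Parts (1) and (3) now follow from Proposition 1, since acceptance is Σ⁰₁-complete and well-foundedness of primitive recursive trees is Π¹₁-complete [12].

For (2), finite polynomials have a computable skeleton with finite hom-sets, on which F and F′ are computable. By König's lemma, a natural transformation exists if and only if one exists on every finite full subcategory of assignments. So the problem is Π⁰₁.

Let 𝒩 be the recursively enumerable set of machines whose pair has no natural transformation over finite polynomials. It contains no accepting machine. By the finite countermodels, it contains every machine that halts without accepting. The accepting machines and the machines that halt without accepting are effectively inseparable. Hence 𝒩 is creative, and so Σ⁰₁-complete by Myhill's theorem [12]. ∎

## 5. Coclosure and Weihrauch degrees

### 5.1 The coclosure in Poly

Put p° = y/p = y^{p(1)}, and p⇒q = p°◁q. The positions of p⇒q are the functions p(1)→q(1). For a system, define

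P_r = (**X**◁T_r)⊗D°,  Q_r = **Y**⊗K°,

L′ = ⨂_r ( ((H⇒C)⇒T_r) ⊗ (((P_r/Q_r)◁G)⇒G) ).

A position of L′ gives two functions for each rule r:

- a function τ_r that takes functions H(1)→C(1) to positions of T_r;
- a function χ_r that takes pairs (i∈P_r(1), k: Q_r(P_r[i])→G(1)) to positions of G.

Suppose the system is solvable, and fix a position of L′. We define a position Win(R) of G for every realized play R of the winning strategy.

If the play is won, return the position of its winning element. Otherwise let (r,**a**) be the next move, and let t realize its test. Form the position

i = (**a**, d↦τ_r(t(d,−))) of P_r.

An element e of Q_r(P_r[i]) consists of positions **b** and a function ⟦**b**⟧×⟦K⟧→P_r[i]. Projecting to ⟦**a**⟧×⟦D⟧ extends R to a realized play R+e, one move longer. Set

(6)  Win(R) = χ_r(i, e↦Win(R+e)).

This is a recursion on the well-founded tree of plays. Evaluating it at the empty play gives a function L′(1)→G(1), which commutes with isomorphisms by the same induction. Pairing it with the identity of L′, and ignoring the directions of G, gives a uniform map L′→G⊗L′.

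If the system has a countermodel, use the assignment of Lemma 3. There P_r and Q_r are the source and target of ρ_r. Take τ_r to be the identity, and put

(7)  χ_r(i,k) = k(ρ_r(i), (ρ_r^♯)_i).

This is a fixed position of L′. Since G has no fixed position, there is no uniform map L′→G⊗L′. By Proposition 1(a), this completes the proof of Theorem A. ∎

### 5.2 Proof of Theorem B

A nonzero Weihrauch problem p has a nonempty set p(1)⊆ℕ^ℕ of instances, and a nonempty set p[i]⊆ℕ^ℕ of solutions for each instance i. A reduction p≤q is a morphism whose forward map i↦fi and backward map (i,d)↦f^♯_i(d) are computable.

Interpret y, ⊗, ◁, /, * by the formulas of §1, with one change. Every function occurring inside an instance or a solution is replaced by a code in ℕ^ℕ for a partial continuous function defined on the required domain.

This gives the usual 1, ×, ⋆ and * [10]. Currying shows that p/q≤h if and only if p≤h◁q. So p/q is the implication q→p of [1]. All these operations preserve nonzero problems and are well defined on degrees.

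The problem p° is equivalent to the problem with one computable instance and solution set p(1). We use that representative. Consider the equation

(8)  (G⊗L′)° = L′°,

which in Weihrauch notation reads ((G×L′)→1) = (L′→1). It holds at an assignment exactly when there is a computable map from instances of L′ to instances of G.

**If the system is solvable, (8) always holds.** Represent a realization by its instances and by codes for its functions. The strategy is computable. So the recursion theorem gives a partial computable function satisfying (6), with the instance of L′ as a parameter.

We show by induction on the tree of plays that this function returns an instance of G on every valid realization. By the induction hypothesis, the code for e↦Win(R+e) maps every solution e of P_r/Q_r at i into G(1). The argument passed to χ_r is therefore a valid instance, and χ_r returns an instance of G.

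**If the system has a countermodel, (8) fails at some assignment.** Number the atoms. Let O be an oracle coding their sorts, the entailment relation, and a choice of answers.

Choose reals ζ_x, one for each atom x, such that none is computable from O and finitely many of the others. Mutually generic reals relative to O have this property. Let ω be the join of O and all the ζ_x.

For finite Γ, let ⌜Γ⌝ code Γ together with (ζ_x)_{x∈Γ}. Put |x|={⌜Γ⌝ : Γ⊢x}. Then (5) holds with "O-computable" in place of "equivariant". In one direction, take unions. In the other, apply the map to the reals ⌜{x_i}⌝. Independence forces the output ⌜Γ⌝ to satisfy Γ⊆{x₁,…,x_k}.

Interpret a constant c as the problem with instances |c|. Interpret T_r as the problem with the same instances as H⇒C. In both cases the only solution is the zero sequence.

Let Ξ consist of ω and all triples (r,**a**,t) such that **a** fails r and t codes a map |**a**|→T_r(1). By the computable form of (5), Ξ has no O-computable member. Interpret a sort X as the problem with two tagged kinds of instances:

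- the number of an element a of sort X, with solution set |a|;
- a member of Ξ, with the single solution ω.

All these problems are nonzero.

The three cases of Lemma 3 now define an O-computable reduction ρ_r: P_r→Q_r. The oracle decides which case applies. In case 3, the backward map takes unions. In cases 1 and 2, it receives ω as part of a solution. From ω it computes a solution for each entry of **a**, and the instance ⌜{c}⌝ for each c∈D. The required solution of T_r is always the zero sequence.

Formula (7), with identity codes for the τ_r, gives an O-computable instance of L′. But G has no O-computable instance. So (8) fails.

Proposition 1 now gives both hardness claims.

Finally, adjoin the degrees 0 and ∞, as in Pauly's question. The statement "if no variable equals 0 or ∞, then (8) holds" is quantifier-free. So the quantifier-free theory of the full structure is Π¹₁-hard. The consequences of a hyperarithmetical set of axioms form a hyperarithmetical set, which cannot be Π¹₁-hard. ∎

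**Remark.** Equations still suffice when 0 and ∞ are allowed, under the convention that ∞ is absorbing for × and ⋆. Residuation then gives 0°=∞ and ∞°=0. So x°°×x°°° equals ∞ if x is 0 or ∞, and equals 1 otherwise. Multiply both sides of (8) by this factor for every variable x.

## 6. Coherence for the two monoidal products

Regard an expression F in y, ⊗, ◁ as the poset of its variable occurrences, labelled by the variables, as in [13]. The unit is the empty poset, ⊗ is disjoint union, and F₁◁F₂ places F₁ below F₂. Write x^< for the set of nodes strictly below x.

Induction on F gives the following description of its value at an assignment. A position is a *strategy* π. At each node x, and for each history h on x^<, it chooses a position π(x,h) of the polynomial labelling x. A *history* on a down-set chooses, at each of its nodes, a direction at the position selected there by π. The directions of F at π are the histories on all of F.

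Adjoin a top node ⊤ to each of F and F′. A *schedule* from F to F′ consists of:

- a label-preserving function σ: F′→F, extended by σ⊤=⊤;
- functions α_v: (σv)^<→v^<, for v∈F′∪{⊤}.

For every x<σv, these must satisfy

(9)  σ(α_v x)=x  and  α_{α_v x} = α_v|x^<.

### Proof of Theorem C

**A schedule defines a natural transformation.** Given a strategy π for F, define a strategy for F′ by playing π(σv, d∘α_v) at the node v after the history d. By (9) and induction on v, d∘α_v is a valid history for π. Send a complete history d back to d∘α_⊤. This construction only copies positions and directions, so it commutes with all morphisms of assignments.

**A uniform map η determines a schedule.** Let I consist of the nodes of F′ and two extra points. Define a *generic assignment* as follows. The positions of a variable are the pairs (x,h), where x∈F has that label and h is a function x^<→I. Every direction set is I. The *generic strategy* π₀ plays (x,h) at x after h.

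Run ηπ₀ along the history v↦v. Write (σv,α_v) for the position played at v, and α_⊤ for the history returned by the backward map. We prove by induction on v that α_v takes values in v^< and satisfies (9).

Let x<σv, h=α_v|x^< and j=α_v(x). We must show that j is a node below v at which (x,h) was played. Suppose not. Choose j′∈I∖F′ different from j.

Define an automorphism of the generic assignment that exchanges the directions j and j′ at the position (x,h). On positions, it exchanges the values j and j′ at x in every history extending h. This automorphism fixes π₀. So it fixes ηπ₀ and commutes with the backward map.

By our supposition and the induction hypothesis, it also fixes every position and direction played below v. It must therefore fix α_v. But it changes α_v(x), which is a contradiction.

Applying this extraction to the transformation defined by a schedule recovers that schedule.

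**A natural transformation η is determined by its schedule.** First take an assignment p in which all direction sets are nonempty. Fix a strategy π and a complete history d for ηπ.

For each position i, choose a function I→p[i] that sends v to d(v) whenever i is played at v along d. These functions define a morphism of assignments u: p→p(1)y^I that is the identity on positions. It carries the history v↦v of u(ηπ)=η(uπ) back to d.

There is also a morphism from the generic assignment to p(1)y^I. It is (x,h)↦(uπ)(x,h) on positions and the identity on directions, and it sends π₀ to uπ. By naturality, along the history v↦v, the strategy η(uπ) plays (uπ)(σv,α_v) at v and returns α_⊤.

By (9) and the choice of u, the history α_v of uπ is carried back to d∘α_v. Hence along d, the strategy ηπ plays π(σv,d∘α_v) at v and returns d∘α_⊤. Every partial history extends to a complete one. So at p, η agrees with the transformation defined by its schedule.

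Next suppose only that every polynomial of p has a position. The assignment p×y has nonempty direction sets. The projection p×y→p induces a surjection F(p×y)(S)→F(p)(S) for every nonempty set S, since a strategy and its outputs can be extended arbitrarily to the new histories. A morphism of polynomials is determined by its components at nonempty sets. So the agreement holds at p.

For arbitrary p, the inclusion p→p+y⁰ induces injections F′(p)(S)→F′(p+y⁰)(S). So the agreement holds at every assignment.

This proves the bijection. It also shows that whenever a uniform map exists, so does a natural transformation. A schedule has polynomial size, and (9) can be checked in polynomial time, so existence is in NP. ∎
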